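\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\va}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\OS}{O_{\mathcal S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Uniqueness for the MHD boundary layer]{A sharp uniqueness criterion for smooth solutions of the MHD boundary layer equations}
\author{Claude}
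\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unforced two dimensional MHD boundary layer equations with shear data whose tangential magnetic field is positive except at one height. There is exactly one $C^\infty$ solution if the zero of the field is non-degenerate, or if the velocity shear does not vanish there. There is a continuum of $C^\infty$ solutions if a degenerate zero lies at a non-degenerate critical point of the velocity. The data may be real analytic and arbitrarily small. Thus the positivity of the field assumed in the Sobolev theory and the regularity assumed in the Gevrey theory cannot both be dropped, even for uniqueness. The new solutions are generated by an infinite chain of unstable waves, each of which is switched off by the magnetic field after feeding waves of lower frequency.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the uniqueness of smooth solutions of the MHD boundary layer system on $\mathbb T\times\R_+$, $\mathbb T=\R/2\pi\mathbb Z$. With equal viscosity and resistivity, the system is (see \cite{GP,LXY})
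\begin{equation}\label{mhd}
\left\{\begin{array}{l}
(\pt+u\px+v\py-\py^2)u=(b\px+h\py)b,\\
\pt b+\py(vb-uh)-\py^2b=0,\\
\pt h-\px(vb-uh)-\py^2h=0.
\end{array}\right.
\end{equation}
Here $(u,v)$ is the velocity and $(b,h)$ is the magnetic field. The wall is no-slip and perfectly conducting:
\begin{equation}\label{bc}
\left\{\begin{array}{l}
\px u+\py v=\px b+\py h=0,\\
(u,v,\py b,h)|_{y=0}=0,\quad (u,b)|_{y\to\infty}=(\bar u,\bar b),\\
(u,b)|_{t=0}=(u_0,b_0).
\end{array}\right.
\end{equation}
The outflow $\bar u\in\R$, $\bar b>0$ is constant, so there is no pressure gradient.

Without magnetic field, \eqref{mhd} is the Prandtl equation. It is well posed in finite regularity under Oleinik's monotonicity condition \cite{OS,AWXY,MW}. G\'erard-Varet and Dormy \cite{GD} found that a non-degenerate critical point of the velocity amplifies the tangential frequency $k$ at the rate $k^{1/2}$. Correspondingly, the theory for general data is set in the Gevrey class $2$ \cite{DG,LMY}.

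For the MHD system there are also two theories. Liu, Xie and Yang \cite{LXY} proved existence and uniqueness in Sobolev spaces when $b_0$ is bounded below by a positive constant. Li and Yang \cite{LY} proved existence and uniqueness in the Gevrey class $\frac32$ with no condition on the shape of the data. Global small solutions, with a Dirichlet condition for $b$, were studied by Liu and Zhang \cite{LZ} in the analytic class and by Tan and Wu \cite{TW} in the Gevrey class $\frac32$. In the negative direction, the linearized system is ill posed when the field is sufficiently degenerate at a critical point of the velocity; see \cite{LXY2}, and \cite{ZW} for three dimensions.

These negative results concern linear growth rates. They leave open whether a smooth solution of the nonlinear system is determined by its data. In particular, they do not say whether the Gevrey solution is the only smooth solution with given Gevrey data. We settle this for shear data with one zero of the field, of finite order $2m$, at which the velocity profile has at most a non-degenerate critical point. \emph{Uniqueness fails if and only if $m\ge2$ and the zero is a critical point of the velocity.}

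The reason is as follows. Diffusion lifts the zero to a field of size $t^m$. This field limits the growth rate at the critical point to $O(t^{-m})$, and it stops the growth of frequency $k$ at a time $t_k\sim k^{-1/(2m)}$. For $m=1$ the total amplification is polynomial. For $m\ge2$ it is exponentially large, so a wave can be negligible at early times and still reach a prescribed height at $t_k$. We show that the beat of two such waves excites the unstable mode of lower frequency. Each wave can therefore be generated by faster ones, and none is needed in the initial data.

Non-uniqueness of $C^\infty$ solutions is known for specially designed equations, by Colombini, Jannelli and Spagnolo \cite{CJS} in the linear hyperbolic case and by M\'etivier \cite{Met} in the analytic nonlinear case. The idea of feeding each frequency by the self-interaction of a higher one is taken from Coiculescu and Palasek \cite{CP}; see also \cite{CDP}, and \cite{Dai} for the MHD equations. The solutions in those three papers are unbounded near the branching time, whereas ours are smooth up to it. We also use the magnetic potential as normal coordinate, as in \cite{LXY}, and the connection between the Prandtl instability and the harmonic oscillator, which was studied by De Anna and Kortum \cite{DK}.

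Section \ref{s2} contains the main theorem and some preliminary lemmas. In Section \ref{s3} we reformulate the system, list the main propositions and deduce the theorem from them. The propositions are proved in Sections \ref{s4}--\ref{s9}.

\section{Main Result and Preliminary}\label{s2}

\subsection{Notation}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if $f/g$ lies between two positive constants. Constants may depend on the data and on fixed parameters. They never depend on the time, the frequency, or the indices $n,n_0$ introduced below.

Let $\mathcal X_T$ be the set of pairs $(u,b)\in C^\infty([0,T]\times\mathbb T\times[0,\infty))$ such that $e^y\partial^\alpha(u-\bar u,b-\bar b)$ is bounded for every multi-index $\alpha$. The components $v,h$ are recovered from \eqref{bc}. We call $(U_0,B_0)(y)$ a \emph{shear datum} if it is smooth and, for all $j\ge0$,
\[
e^y\py^j(U_0-\bar u,B_0-\bar b)\in L^\infty,\qquad U_0^{(2j)}(0)=B_0^{(2j+1)}(0)=0 .
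\]
Let $U$ and $B$ solve the heat equation with these data and with $U=\py B=0$ at $y=0$. The \emph{shear flow} $(U,B)$ solves \eqref{mhd}--\eqref{bc} and lies in $\mathcal X_T$ for all $T$.

\subsection{Main Result}
\begin{Theorem}\label{th}
Let $(u_0,b_0)=(U_0,B_0)$ be a shear datum. Assume that $B_0$ has a zero of order $2m$ at some $y_0>0$ and is positive elsewhere.

\noindent\textbf{1)} If $m=1$ or $U_0'(y_0)\ne0$, then for every $T>0$ the shear flow is the only solution of \eqref{mhd}--\eqref{bc} in $\mathcal X_T$.

\noindent\textbf{2)} If $m\ge2$, $U_0'(y_0)=0$ and $U_0''(y_0)\ne0$, then there are $T'>0$ and solutions $(u^\varsigma,b^\varsigma)\in\mathcal X_{T'}$, $\varsigma\in[1,2]$, of \eqref{mhd}--\eqref{bc}. They satisfy $b^\varsigma>0$ for $t>0$, and
\begin{equation}\label{flat}
|\partial^\alpha(u^\varsigma-U,b^\varsigma-B)|\le C_\alpha\, e^{-y}\exp(-t^{-1/4})\qquad\text{for all }\alpha .
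\end{equation}
On every interval $(0,\tau)\subset(0,T')$, each of them depends on $x$, and no two of them coincide, even after a translation in $x$.
\end{Theorem}

\begin{Remark}
For the real analytic data
\[
U_0=\epsilon\, ye^{-y^2/2},\qquad B_0=\epsilon\,(1-e^{1-y^2})^{2m},\qquad\epsilon>0,
\]
the smooth solution is unique if and only if $m=1$, however small $\epsilon$ is.
\end{Remark}

\begin{Remark}
In part 2) the field is bounded below at every positive time. Thus the non-degeneracy condition of \cite{LXY} fails only at the single point $(t,y)=(0,y_0)$. We do not determine the exact Gevrey class in which uniqueness is lost, and we do not treat unequal viscosity and resistivity.
\end{Remark}

\subsection{The shear flow}
Fix a small $z_0>0$, and let $t\le T_0$ with $T_0$ small. The heat kernel representation and Taylor's formula give, for $|y-y_0|\le3z_0$,
\begin{equation}\label{B1}
B\asymp(t+|y-y_0|^2)^m,\qquad|\py^jB|\lesssim(t+|y-y_0|^2)^{(m-j/2)_+}.
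\end{equation}
Away from $y_0$ we have $B\asymp1$. Hence, everywhere,
\begin{equation}\label{B2}
B\gtrsim t^m,\qquad|\pt^i\py^jB|\lesssim t^{-i-j/2}B .
\end{equation}

In case 1) set $y_c(t)=y_0$. In case 2) the symmetry $(x,u,h)\mapsto(-x,-u,-h)$ allows us to assume $U_0''(y_0)>0$. We then let $y_c(t)=y_0+O(t)$ be the critical point of $U(t,\cdot)$ near $y_0$, and write
\[
U(t,y_c+z)=U_c(t)+\ga(t)z^2+O(z^3),\qquad\ga_0=\ga(0)>0,\qquad\ep(t)=B(t,y_c(t)).
\]
The function $\ep$ is smooth and comparable to $t^m$. So $\ep/t^m$ is smooth and positive on $[0,T_0]$.

\subsection{Two scalar estimates}
The first lemma is a local form of the micro-macro argument of hypocoercivity; compare \cite{DMS}.

\begin{Lemma}\label{hypo}
Let $Z_t+ik\mathcal VZ-Z''=F$ on an interval of length $l$, with $\mathcal V(t,z)$ real. Suppose that $kl^3\mathcal V'\asymp\mathfrak n$ there, for a real constant $\mathfrak n$ with $|\mathfrak n|\ge1$. Then there is a real quadratic form $\mathcal M$, with $|\mathcal M(Z)|\lesssim\|Z\|^2$, such that
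\[
c\,l^{-2}\|Z\|^2\le\tfrac d{dt}\mathcal M(Z)+C(\|Z'\|^2+l^2\|F\|^2).
\]
The norms are $L^2$ norms on the interval, and the constants do not depend on $k,l,\mathfrak n$.
\end{Lemma}
\begin{proof}
By scaling we may take $l=1$. After multiplying $Z$ by a phase depending on $t$, we may assume $|k\mathcal V|\lesssim|\mathfrak n|$. Take a test function $\chi\ge0$ with $\int\chi=1$, and put
\[
A_0=\int Z\chi,\qquad A_1=\int Z\chi',\qquad e=\|Z'\|+\|F\|.
\]
Poincar\'e's inequality gives $\|Z-A_0\|+|A_1|\lesssim e$. The equation gives
\[
\dot A_0=O\big(|\mathfrak n|(|A_0|+e)\big),\qquad\dot A_1=iA_0\int k\mathcal V'\chi+O(|\mathfrak n|e).
\]
Hence $\mathcal M=\mathfrak n^{-1}\operatorname{Im}(A_1\bar A_0)$, which is unaffected by the phase, satisfies $\dot{\mathcal M}\ge c|A_0|^2-Ce^2$.
\end{proof}

Next let $\mathcal H=-\partial_z^2+a^2z^2$ on $\R$, with $\arg a=\pi/4$. Its eigenvalues are $(2j+1)a$, $j\ge0$, and they are algebraically simple \cite{Dav}. The first eigenfunction is $G=e^{-az^2/2}$, with projection $\Pi f=G\int Gf/\int G^2$. The operator is globally elliptic. Hence its resolvent, and its reduced resolvent at an eigenvalue, are continuous on the Schwartz space and smooth in the parameters \cite[Ch.~IV]{Sh}.

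\begin{Lemma}\label{osc}
In the operator norm of $L^2(\R)$, uniformly in $|a|$ and $t\ge0$,
\[
\|e^{-t\mathcal H}\|\lesssim e^{-t\Rea a},\qquad\|e^{-t\mathcal H}(1-\Pi)\|\lesssim e^{-3t\Rea a}.
\]
\end{Lemma}
\begin{proof}
Scale to $|a|=1$. The semigroup is a contraction, and Mehler's formula gives its kernel
\[
\Big(\frac a{2\pi\sinh2at}\Big)^{1/2}\exp\Big(-\frac{a[(z^2+z_1^2)\cosh2at-2zz_1]}{2\sinh2at}\Big).
\]
For large $t$, this is the kernel of $e^{-at}\Pi$ plus $O(e^{-3t\Rea a})$ in $L^2(\R^2)$.
\end{proof}

\section{Sketch of the Proof of Theorem \ref{th}}\label{s3}

\subsection{New formulation of the equation}
Suppose $b>0$. The potential $\psi=\int_0^yb$ satisfies $(\pt+u\px+v\py-\py^2)\psi=0$. Define a new normal coordinate $\si$ by $\psi=\int_0^\si B(t,y')\,dy'$. From now on $U,B$ are evaluated at $(t,\si)$, and a prime denotes $\partial_\si$. Set
\[
H=\py\si=b/B,\qquad R=1/H,\qquad\beta=B'/B,\qquad A=U''-\beta U'.
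\]
In the variables $(t,x,\si)$, the operator $b\px+h\py$ becomes $b\px$. The operator $\pt+u\px+v\py-\py^2$ becomes
\[
D=\pt+u\px-H^2\partial_\si^2+(H^2-1)\beta\partial_\si .
\]
So \eqref{mhd} reads $Du=b\px b$, $Db=b\px u$. We use two forms of this system. For $V=(H-1,(u-U)/B)$ it is
\begin{equation}\label{sym}
V_t+\mathbb A(V)V_x-H^2V''-(H^2+1)\beta V'=(H^2-1)\big(\beta'V+(\beta',A/B)\big),
\end{equation}
with the symmetric matrix $\mathbb A=\left(\begin{smallmatrix}u&-BH\\-BH&u\end{smallmatrix}\right)$. For $w=(r,g)=(R-1,(u-U)R)$ it is
\begin{equation}\label{cons}
Lw=N(w),
\end{equation}
where, with $p=r^2/(1+r)$,
\begin{align*}
Lw&=\big(r_t+Ur_x+g_x-r''-2(\beta r)',\ \ g_t+Ug_x+B^2r_x-g''+2Ar\big),\\
N(w)&=\big(-(p'+\beta p)',\ \ (B^2p-g^2H)_x+((H^2-1)(g'-\beta g))'+Ap\big).
\end{align*}
The conditions at $\si=0$ are $r'=g=0$, that is, $V_1'=V_2=0$. Note that $\beta=0$ there. We denote by $Q$ the quadratic part of $N$, and by $L_k$ the operator $L$ with $\px$ replaced by $ik$.

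Conversely, let $w$ be a small smooth solution of \eqref{cons}. Put
\[
y=Y(t,x,\si)=\int_0^\si R,\qquad v=Y_t+uY_x+H'+\beta(H-R),\qquad\psi=\int_0^\si B,
\]
and $(b,h)=(\py\psi,-\px\psi)$ in the variables $(t,x,y)$. The first equation of \eqref{cons} gives $\px u+\py v=0$. The formula for $v$ gives $(\pt+u\px+v\py-\py^2)\si=(H^2-1)\beta$. Hence the two operators transform as above. We recover the equations for $u$ and $\psi$, and thus \eqref{mhd} with the wall conditions in \eqref{bc}.

We write $z=\si-y_c(t)$. Norms in $\si$ are taken with a weight $\varpi$, so that $\|f\|=\|\varpi f\|_{L^2(\R_+)}$, and similarly for $H^1,H^2$. In case 1), $\varpi=1$. In case 2), $\varpi\ge1$ is smooth, equals $1$ for $\si\le y_0+1$, and equals $e^\si$ for large $\si$. The weight only adds lower order terms with bounded coefficients to the energy estimates. The pairing $\langle(r,g),(P,q)\rangle=\int(rP+gq)\,d\si$ is bilinear and unweighted.

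\subsection{The main estimates}
Part 1) rests on the following bound.

\begin{Proposition}\label{pstable}
In case 1), solutions of $Lw=0$ satisfy $\|w(t)\|_{L^2}\lesssim t_1^{-C}\|w(t_1)\|_{L^2}$ for $0<t_1\le t\le T_0$.
\end{Proposition}

In the rest of this subsection we are in case 2). Set
\[
\de(t)=\exp(-t^{-1/4}),\qquad\omega=\dot\de/\de=\tfrac14t^{-5/4},\qquad s_n=n^{-4},
\]
so that $\de(s_n)=e^{-n}$ and $2\omega(s_n)=n^5/2$. Divide the frequencies into blocks
\[
I_n=\{k\in\mathbb N:\ n^5/2\le(k\ga_0/2)^{1/2}<(n+1)^5/2\},\qquad n\ge n_0,
\]
where $n_0$ is large. For $k\in I_n$ we have $k\asymp n^{10}$, and we put
\[
\tau_k=c_1s_n,\qquad t_k^*=(\eta^2k)^{-1/(2m)}.
\]
The small constants $c_1\le\frac12$ and $\eta$ are fixed in Section \ref{s6}. On $[\tau_k,t_k^*]$ we have $k\ep^2\lesssim1$ and
\[
\iota:=(k^{1/2}t)^{-1/2}\lesssim n^{-1/2}.
\]
Define $a=(ik\ga)^{1/2}$, $G=e^{-az^2/2}$ and $\mu=(4ik\ga-k^2\ep^2)^{1/2}$. Explicitly,
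\begin{equation}\label{mu}
\mu=(k\ga/2)^{1/2}(\xi+4i/\xi),\qquad\xi^2=\sqrt{\nu^2+16}-\nu,\qquad\nu=k\ep^2/\ga .
\end{equation}
We write $f=\OS(\varrho)$ if all derivatives $(t\pt)^i(k\partial_k)^jf$, taken at fixed $\zeta=k^{1/4}z$, are $O(\varrho)$ in the Schwartz space of $\zeta$. The same notation is used for scalars. Here $k$ is treated as a real parameter.

\begin{Proposition}\label{pquasi}
Fix a large integer $N_0$. On $[\tau_k,t_k^*]$ there are functions $\va_k$ and $\va_k^*=c(t,k)(P,q)$, supported in $|z|\le z_0$, and a scalar $\lambda_k=-ikU_c+\La_k$, such that
\[
\langle\va_k,\va_k^*\rangle=1,\qquad L_k\va_k+\lambda_k\va_k=\OS(k^{-N_0}),\qquad L_k^T\va_k^*+\lambda_k\va_k^*=\OS(k^{-N_0}).
\]
Here $L_k^T$ is the formal transpose. Moreover, $\La_k=\mu-a+\OS(\iota k^{1/2})$, $c=(1+O(\iota))/(2\int G^2)$, and
\begin{gather}
\va_k=\Big(G+\OS(\iota),\ \frac{i\mu}kG+\OS(\iota k^{-1/2})\Big),\quad
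(P,q)=\Big(G+\OS(\iota),\ -\frac{ik}\mu G+\OS(\iota k^{1/2})\Big),\label{modes}\\
P'-U'q=\OS(k^{5/4}t^{2m}).\label{defect}
\end{gather}
\end{Proposition}

The integer $N_0$ is chosen in Section \ref{s7}, depending only on $m$. Exponents denoted by $C$ do not depend on it. By \eqref{mu},
\[
\Rea\La_k=(k\ga/2)^{1/2}(\xi-1+\OS(\iota)).
\]
As a function of $\nu$, $\xi$ decreases from $2$ and crosses $1$ transversally at $\nu=15/2$. So $\Rea\La_k$ has a single zero $t_k$, and
\begin{equation}\label{tk}
t_k\asymp k^{-1/(2m)},\qquad k\partial_kt_k\asymp-t_k,\qquad\Rea\La_k\asymp k^{1/2}(1-t/t_k).
\end{equation}
Note that $t_k\gg s_n$. We take $\eta$ so small that $t_k^*\ge3t_k$, and we put $E_k(t,t_1)=\exp\int_{t_1}^t\lambda_k$.

Let $k\in I_n$ and $s=s_n$. A positive weight $W(t)$ is \emph{admissible} for $k$ if $\dot W/W\ge\omega/2$ on $(0,T_0]$, $\dot W/W\ge2\omega$ on $(0,\tau_k]$, and
\begin{equation}\label{adm}
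\int_{\tau_k}^s(\Rea\La_k-\dot W/W)_+\,dt+\int_s^{t_k}(\dot W/W-\Rea\La_k)_+\,dt\lesssim1 .
\end{equation}
Write $\|F\|_{Y_W}=\|F/W\|_{L^2_tL^2}$ and $\|w\|_{X_W}=\|tw/W\|_{L^\infty_tH^1\cap L^2_tH^2}$.

\begin{Proposition}\label{psolve}
Let $W$ be admissible, $F\in Y_W$ and $\alpha_0\in\mathbb C$. There is a unique pair $(w,J)\in X_W\times\mathbb C$ with
\[
L_kw=F\ \ (t\ne s),\qquad w(s+)-w(s-)=J\va_k(s),\qquad\langle w,\va_k^*\rangle(t_k)=\alpha_0 .
\]
It satisfies
\begin{equation}\label{solve}
\|w\|_{X_W}+|J|/W(s)\lesssim k^C\big(\|F\|_{Y_W}+|\alpha_0|/W(t_k)\big).
\end{equation}
Denote the pair by $(\mathcal S_kF,J_k(F))$ if $\alpha_0=0$, and by $(\Phi_k,J_k^0)$ if $F=0$ and $\alpha_0=1$. Then
\begin{equation}\label{Phi}
\|\Phi_k-E_k(\cdot,t_k)\va_k\|_{X_W}\lesssim k^{C-N_0}/W(t_k)\qquad\text{on }(s,t_k^*).
\end{equation}
If $F$ is supported in $[\tau_k,t_k]$, then
\begin{equation}\label{jump}
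J_k(F)=-\int\frac{\langle F,\va_k^*\rangle}{E_k(t,s)}\,dt+O\big(k^{C-N_0}W(s)\|F\|_{Y_W}\big).
\end{equation}
\end{Proposition}

The pair does not depend on the choice of $W$. The number $J$ is the amount of unstable mode that must be inserted at time $s$. We shall cancel it with the beat of two faster waves.

Let $K_n$ be the integer for which $t_{K_n}$ is closest to $s_n$. By \eqref{tk},
\begin{equation}\label{Kn}
K_n\asymp n^{8m},\qquad K_{n+1}-K_n\asymp n^{8m-1}\gg n^{10}.
\end{equation}
Put $\theta=1/(16m)$, $M=(2m+1)/\theta$ and $T=2s_{n_0}$. Let $\mathbf 1$ be the Fourier multiplier in $x$ that keeps the region $\{t\le T,\ |k|\le t^{-M}\}$. For $k\in I_n$, let $F_k^{\mathrm b}$ be the coefficient of $e^{ikx}$ in
\[
\mathbf 1\,Q\big(\Phi_{K_n+k}e^{i(K_n+k)x}+\overline{\Phi_{K_n}}e^{-iK_nx}\big).
\]

\begin{Proposition}\label{pbeat}
The number $c_k=J_k(F_k^{\mathrm b})$ satisfies $|c_k|\gtrsim n^{-C}$.
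\end{Proposition}

For $w=\sum w_ke^{ikx}$ on $(0,T]$, define
\[
\|w\|_{X^\kappa}=\sum_ke^{|k|^\theta}\|w_k/\de^\kappa\|_{L^\infty_tH^1\cap L^2_tH^2},\qquad
\|F\|_{Y^\kappa}=\sum_ke^{|k|^\theta}\|F_k/\de^\kappa\|_{L^2_tL^2}.
\]

\begin{Proposition}\label{papp}
Let $n_0$ be large, $T'=c_1s_{n_0}$ and $\varsigma\in[1,2]$. There is a real $w^{\mathrm a}$ with $\|w^{\mathrm a}\|_{X^{1.05}}\le2$ which solves $Lw^{\mathrm a}=\mathbf 1N(w^{\mathrm a})$ on $(0,T']$, with the wall conditions. For $n>n_0$,
\begin{equation}\label{ampl}
\langle w^{\mathrm a}_{K_n},\va^*_{K_n}\rangle(t_{K_n})=\varsigma e^{-1.2n}+O(e^{-1.8n}).
\end{equation}
\end{Proposition}

\begin{Proposition}\label{pcorr}
If $n_0$ is large, \eqref{cons} has a smooth solution $w$ on $(0,T']$ such that
\[
\|(w-w^{\mathrm a})(t)\|_{L^2}\lesssim\exp(-t^{-2m}),\qquad|\partial^\alpha w|\le C_\alpha\de(t)e^{-\si}\quad\text{for all }\alpha.
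\]
\end{Proposition}

\subsection{Proof of Theorem \ref{th}}
\textbf{Part 1).} Let $(u,b)\in\mathcal X_T$ be a solution. The equations determine its time derivatives at $t=0$, so these agree with those of the shear flow. Hence $e^y\partial^\alpha(u-U,b-B)=O(t^\infty)$. By \eqref{B2}, $b>0$ for small $t>0$. So $w$ is defined, and all its derivatives are $O(t^\infty)e^{-\si}$.

For each real component $f$ of $w$, integration by parts gives $\|f'\|_{L^4}^2\lesssim\|f\|_{L^2}\|f''\|_{L^\infty}$. Therefore
\[
\|N(w)\|_{L^2}\lesssim t^{-1}\|w\|_{W^{2,\infty}}\|w\|_{L^2}=O(t^\infty)\|w\|_{L^2}.
\]
Apply Duhamel's formula from $t_1$, use Proposition \ref{pstable}, and let $t_1\to0$. We obtain $\|w(t)\|_{L^2}\lesssim\int_0^t\|w\|_{L^2}$, so $w=0$ for small $t$. The same argument applies starting from any positive time at which the two solutions agree. Indeed, $B$ is then bounded below, and the plain energy estimate for $(r,g/B)$ replaces Proposition \ref{pstable}. Thus they agree on $[0,T]$.

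\textbf{Part 2).} Take $w$ from Proposition \ref{pcorr} and return to the variables $(t,x,y)$. All derivatives of $Y-\si$ are $O(\de)$. So we obtain a solution satisfying \eqref{flat}, with $b=BH>0$. It extends smoothly to $t=0$ and takes the data $(U_0,B_0)$.

Formula \eqref{ampl} also holds for $w$ when $n$ is large, and $t_{K_n}\to0$. The function $w$ is determined by $(u,b)$. The modulus of the left side of \eqref{ampl} is invariant under translations in $x$, and it vanishes for solutions independent of $x$. This proves the remaining assertions.\hfill$\square$

\section{The Energy Estimates}\label{s4}

By conjugation we may assume $k\ge0$. Put $\mathfrak a=1$ if $U_0'(y_0)=0$, and $\mathfrak a=t^{-1/2}$ otherwise. Then $|A|\lesssim\mathfrak a$ by \eqref{B1}. Define
\[
\Gamma=\Big(B^2+\frac{\mathfrak a}{\max(k,1)}\Big)^{1/2},\qquad\tilde w=(r,\tilde g)=(r,g/\Gamma),\qquad\tilde F=(F_1,F_2/\Gamma).
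\]
By \eqref{B2}, $|\Gamma'|\lesssim t^{-1/2}\Gamma$ and $|\Gamma''|+|\Gamma_t|\lesssim t^{-1}\Gamma$. Also $|\Gamma'|\le|B'|$. If $L_kw=F$, then $Z^\pm=r\pm\tilde g$ satisfy
\begin{equation}\label{Zpm}
Z^\pm_t+ik(U\pm\Gamma)Z^\pm-(Z^\pm)''=O\big(\mathfrak a\Gamma^{-1}|\tilde w|+t^{-1}|\tilde w|+t^{-1/2}|\tilde w'|+|\tilde F|\big).
\end{equation}
Here we used $k|\Gamma-B^2/\Gamma|\le\mathfrak a/\Gamma$. For $|z|\ge z_0$ we have $\mathfrak a/\Gamma\lesssim t^{-1/2}$. For $|z|\le z_0$ we have
\[
\mathfrak a/\Gamma\lesssim\vartheta:=\min\{(\mathfrak a\max(k,1))^{1/2},\ \mathfrak at^{-m}\}.
\]
Let $\|\cdot\|_\loc$ be the $L^2$ norm on $|z|\le z_0$. The wall terms vanish, so
\begin{equation}\label{en1}
\tfrac d{dt}\|\tilde w\|^2+\|\tilde w'\|^2\le Ct^{-1}\|\tilde w\|^2+C\vartheta\|\tilde w\|_\loc^2+C\|\tilde F\|^2 .
\end{equation}

Now let $l^2\le t$. Let $\Omega\subset\{|z|\le2z_0\}$ be a disjoint union of intervals of length $l$, on each of which Lemma \ref{hypo} applies to both speeds $U\pm\Gamma$. Passing from $\si$ to $z$ only adds a term $O(|\tilde w'|)$ to \eqref{Zpm}. Subtract a small multiple of the sum of the forms $\mathcal M$ from $\|\tilde w\|^2$. This gives a functional $\E$ with $\frac12\|\tilde w\|^2\le\E\le\frac32\|\tilde w\|^2$ and
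\begin{equation}\label{en2}
\dot\E+\tfrac12\|\tilde w'\|^2+cl^{-2}\|\tilde w\|_{L^2(\Omega)}^2\le Ct^{-1}\|\tilde w\|^2+C(\vartheta+l^2\vartheta^2)\|\tilde w\|_\loc^2+C\|\tilde F\|^2 .
\end{equation}

\textbf{Proof of Proposition \ref{pstable}.}
Since $t^m\lesssim\Gamma\lesssim t^{-1/4}$ uniformly in $k$, it suffices to prove $\|\tilde w(t)\|\lesssim(t/t_1)^C\|\tilde w(t_1)\|$ for each $k$.

If $m=1$ and $U_0'(y_0)=0$, then $\vartheta\le1/t$ and \eqref{en1} suffices.

Let $U_0'(y_0)\ne0$. If $k$ is bounded or $t\le k^{-2/3}$, then $\vartheta\lesssim1/t$ again. Otherwise take $l=k^{-1/3}$ and $\Omega\supset\{|z|\le z_0\}$. This is allowed because $B'$ is small on $|z|\le2z_0$. By Young's inequality, for every $\epsilon>0$,
\[
\vartheta+l^2\vartheta^2\le k^{1/2}t^{-1/4}+k^{1/3}t^{-1/2}\le\epsilon k^{2/3}+C_\epsilon t^{-1}.
\]
So \eqref{en2} gives $\dot\E\le C\E/t$.\hfill$\square$

\section{The Construction of $\va_k$ and $\va_k^*$}\label{s5}

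We prove Proposition \ref{pquasi}. All functions are multiplied by a fixed cutoff supported in $|z|<z_0$ and equal to $1$ near $z=0$. This produces errors $\OS(k^{-\infty})$.

Use the variable $\zeta=k^{1/4}z$ and the unknown $(r,k^{1/2}g)$, and put $(\hat a,\hat\mu)=k^{-1/2}(a,\mu)$. Then $k^{-1/2}(L_k-ikU_c+\mu-a)=\mathcal L_0+\mathcal L_1$, where
\[
\mathcal L_0=-\partial_\zeta^2+i\ga\zeta^2-\hat a+\hat\mu+\begin{pmatrix}0&i\\ik\ep^2+4\ga&0\end{pmatrix}.
\]
The operator $\mathcal L_1$ consists of $k^{-1/2}\pt$, the drift $k^{-1/4}\dot y_c\partial_\zeta$, the term $k^{-1/2}(\beta r)'$, and multiplications by
\[
k^{1/2}(U-U_c-\ga z^2),\qquad k(B^2-\ep^2),\qquad A-2\ga .
\]
We have $t^{-1/2}z=\iota\zeta$ and $k^{-1/4}\le\iota$. So by \eqref{B1} and \eqref{B2}, $\mathcal L_1$ maps $\OS(\iota^j)$ into $\OS(\iota^{j+1})$.

The matrix in $\mathcal L_0$ has eigenvalues $\mp\hat\mu$. Hence $\mathcal L_0$ has eigenvalues $2j\hat a$ and $2j\hat a+2\hat\mu$, $j\ge0$. Zero is a simple eigenvalue, with eigenfunction $\va^0=(G,i\hat\mu G)$. The parameters $(\ga,k\ep^2)$ stay in a compact set.

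Start from $\va=\va^0$ and $\La=\mu-a$, whose residual is $\OS(\iota)$. If the residual is $\OS(\iota^j)$, write it as $\lambda^1\va^0+\mathcal L_0\va^1$ with $\lambda^1,\va^1=\OS(\iota^j)$. Replace $\va$ by $\va-\va^1$ and $\La$ by $\La-k^{1/2}\lambda^1$. The new residual is $\OS(\iota^{j+1})$. Since $\iota\lesssim k^{-1/20}$, finitely many steps give a residual smaller than any prescribed power of $k$.

The transposed operator is
\begin{equation}\label{adj}
L_k^T(P,q)=\big(L^*P+2\beta P'+(ikB^2+2A)q,\ \ L^*q+ikP\big),\qquad L^*=-\pt+ikU-\partial_\si^2 .
\end{equation}
The same iteration gives $(P,q)$ as in \eqref{modes}, with a scalar $\lambda^*=-ikU_c+\mu-a+\OS(\iota k^{1/2})$. Put $c=1/\langle\va_k,(P,q)\rangle$. Differentiating $\langle\va_k,\va_k^*\rangle=1$ in time shows that $\lambda^*+\dot c/c-\lambda_k$ is of the size of the residuals. This gives the equation for $\va_k^*$.

It remains to prove \eqref{defect}. Let $\mathfrak d=P'-U'q$, so that $\beta P'+Aq=\beta\mathfrak d+U''q$. Differentiate the first equation in \eqref{adj}, multiply the second by $U'$, and subtract. Since $U_t=U''$, we get, up to an arbitrarily small power of $k$,
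\[
(L^*+\lambda^*)\mathfrak d+2(\beta\mathfrak d)'=-ik(B^2q)'=\OS(k^{7/4}t^{2m}).
\]
After division by $k^{1/2}$, the operator on the left is $-\partial_\zeta^2+i\ga\zeta^2-\hat a+\hat\mu$ plus an operator that gains a factor $\iota$. The first part has eigenvalues $2j\hat a+\hat\mu\ne0$ and is invertible on the Schwartz space. So $\mathfrak d=\OS(k^{1/4}\iota^j)$ implies
\[
\mathfrak d=\OS(k^{5/4}t^{2m}+k^{1/4}\iota^{j+1}).
\]
We start with $j=0$ and iterate. Since $t\ge\tau_k\asymp k^{-2/5}$, this proves \eqref{defect}.\hfill$\square$

\section{The Estimates of $\mathcal S_k$ and $\Phi_k$}\label{s6}

Here $\mathfrak a=1$ and $\vartheta=\min(k^{1/2},t^{-m})$. We choose $T_0$ so small that $\omega$ dominates the terms $C/t$ in \eqref{en1} and \eqref{en2}.

\begin{Lemma}\label{key}
Let $W$ be admissible and $L_kw=F$ on $[t_1,t_2]$. Assume one of the following:
\begin{enumerate}
\item[(i)] $t_2\le\tau_k$;
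\item[(ii)] $t_1\ge t_k^*$;
\item[(iii)] $[t_1,t_2]=[\tau_k,t_k^*]$, and $\langle w,\va_k^*\rangle=0$ on this interval.
\end{enumerate}
Then
\[
\sup_{[t_1,t_2]}\frac{\|\tilde w\|^2}{W^2}+\int_{t_1}^{t_2}\frac{\|\tilde w'\|^2}{W^2}\lesssim\frac{\|\tilde w(t_1)\|^2}{W(t_1)^2}+\int_{t_1}^{t_2}\frac{\|\tilde F\|^2}{W^2}.
\]
\end{Lemma}
\begin{proof}
(i) If $c_1$ is small, $2\omega$ dominates $Ck^{1/2}$ on $(0,\tau_k]$, and \eqref{en1} applies.

For the other two cases, note that \eqref{B1} gives
\begin{equation}\label{speed}
(U\pm\Gamma)'=2\ga z+O(z^2+t^{m-1/2})\qquad(|z|\le2z_0).
\end{equation}
Suppose that $d\ge l$, $kl^3d\ge1$ and $d\gg t^{m-1/2}$. Then \eqref{en2} holds with a set $\Omega\supset\{d\le|z|\le z_0\}$, with constants independent of $l$ and $d$. In Lemma \ref{hypo} we take $\mathfrak n=kl^3z_*$, where $z_*$ is any point of the interval.

(ii) On an interval $[t',2t']$ with $t'\ge t_k^*$, take $l^2=d^2=\eta t'^m$. Then $kl^4\ge1$ and $\vartheta\le\eta l^{-2}$. Also $d\gg t^{m-1/2}$ for $T_0$ small, because $m\ge2$. Poincar\'e's inequality gives
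\[
\|\tilde w\|_\loc^2\lesssim\|\tilde w\|_{L^2(\Omega)}^2+l^2\|\tilde w'\|^2.
\]
So for small $\eta$ the term with $\vartheta$ in \eqref{en2} is absorbed. From one dyadic interval to the next, $\E$ changes by at most a factor $3$. This is compensated by the weight, since $\int_{t'}^{2t'}\omega$ is large.

(iii) Take $l^2=\eta k^{-1/2}$ and $d=\eta^{-3/2}k^{-1/4}$. These satisfy the conditions stated after \eqref{speed}. Put $\D=\|\tilde w'\|^2+k^{1/2}\|\tilde w\|_\loc^2$, and denote the right side in the lemma by $\mathcal R$. For small $\eta$, \eqref{en2} gives
\begin{equation}\label{outer}
\sup\frac{\|\tilde w\|^2}{W^2}+\int\frac\D{W^2}\lesssim\mathcal R+k^{1/2}\int W^{-2}\|\tilde w\|^2_{L^2(|z|\le d)} .
\end{equation}
We now fix $\eta$. Let $\ell\ge\eta^{-3/2}$ be a large constant. Let $\chi$ be a cutoff equal to $1$ for $|\zeta|\le\ell$ and supported in $|\zeta|\le2\ell$. Put
\[
f_\pm=\tfrac12\chi\,\Big(r\mp\frac{ik}\mu g\Big).
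\]
On the support of $\chi$ we have $\Gamma\asymp k^{-1/2}$ for large $k$, so $|f_+|+|f_-|\asymp\chi|\tilde w|$. Let $\mathcal H=-\partial_z^2+a_0^2z^2$ with $a_0=(ik\ga_0)^{1/2}$. The decomposition of Section \ref{s5} gives
\[
(\pt+ikU_c+\mathcal H\mp\mu)f_\pm=\mathcal G_\pm,\qquad k^{-1/4}\|\mathcal G_\pm\|\lesssim(\ell^{-1}+o(1))\D^{1/2}+\|\tilde F\| .
\]
The term $\ell^{-1}$ comes from $[\partial_z^2,\chi]$. The term $o(1)$ tends to zero as $k\to\infty$ with $\ell$ fixed. It accounts for $\mathcal L_1$, for $\dot\mu/\mu=O(1/t)$ and for $\ga-\ga_0=O(t)$.

Next, $\langle w,\va_k^*\rangle=0$, \eqref{modes} and $k^{1/2}\Gamma\lesssim(1+|\zeta|)^{2m}$ imply
\[
\|\Pi f_+\|\lesssim(\ell^{-1}+o(1))\|\tilde w\|_\loc .
\]
By \eqref{mu}, $0<\Rea\mu\le(2+o(1))\Rea a_0$. So by Lemma \ref{osc} the propagators for $f_-$ and $(1-\Pi)f_+$ decay at a rate at least $\frac12\Rea a_0$. As $W$ is increasing, Duhamel's formula and Young's inequality give
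\[
k^{1/2}\int W^{-2}(\|f_+\|^2+\|f_-\|^2)\lesssim\mathcal R+(\ell^{-1}+o(1))^2\int\frac\D{W^2}.
\]
The implied constant does not depend on $\ell$. Insert this in \eqref{outer}, and take first $\ell$ and then $n_0$ large.
\end{proof}

\textbf{Proof of Proposition \ref{psolve}.}
We first derive the estimate. The norms of $w$ and $\tilde w$ differ by at most a factor $Ck^{1/2}$. Up to the time $\tau_k$, use Lemma \ref{key}(i) with $t_1\to0$. The initial term disappears: $w$ vanishes to infinite order at $t=0$, so by \eqref{en1} it is the limit of the solutions with zero data at $t_1$.

On $[\tau_k,t_k^*]$ write $w=\alpha\va_k+w^\perp$, with $\alpha=\langle w,\va_k^*\rangle$. Then $\alpha$ has the jump $J$ at $s$, while $w^\perp$ is continuous. For $t\ne s$,
\begin{align}
\dot\alpha&=\lambda_k\alpha+\langle F,\va_k^*\rangle+O(k^{C-N_0}\|w\|),\label{alpha}\\
L_kw^\perp&=F-\langle F,\va_k^*\rangle\va_k+O(k^{C-N_0}\|w\|).\notag
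\end{align}
Solve \eqref{alpha} forward from $\tau_k$ on $[\tau_k,s)$, backward from $t_k$ on $(s,t_k]$, and forward from $t_k$ on $[t_k,t_k^*]$. By \eqref{adm} and \eqref{tk}, in each case the propagator satisfies $|E_k(t,t_1)|\lesssim W(t)/W(t_1)$. Apply Lemma \ref{key}(iii) to $w^\perp$. With $S=\sup_{[\tau_k,t_k^*]}\|w\|/W$, we get
\[
S\lesssim k^C\big(\|F\|_{Y_W}+|\alpha_0|/W(t_k)\big)+k^{C-N_0}S,
\]
and the last term is absorbed. After $t_k^*$ use Lemma \ref{key}(ii). Thus $J/W(s)$, and $w/W$ in $L^\infty L^2\cap L^2H^1$, are bounded by the right side of \eqref{solve}. Finally,
\[
|w_t-w''|\lesssim(k+t^{-1})|w|+t^{-1/2}|w'|+|F|.
\]
The $H^1$ energy estimate for the heat equation with the increasing weight $W/t$, applied on each side of $s$, completes the proof of \eqref{solve}.

For existence, Lemma \ref{key}(i) gives the solution of $L_kw=F$ that vanishes to infinite order at $t=0$, as a limit of solutions with zero data at $t_1\to0$. Add $J$ times the homogeneous solution that starts from $\va_k(s)$ at time $s$. The map $J\mapsto\alpha(t_k)$ is affine. It is injective by \eqref{solve}, hence onto.

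On $(0,t_k^*)$, the function $\Phi_k-1_{t>s}E_k(\cdot,t_k)\va_k$ solves the same problem with $\alpha_0=0$. Its source is $O(k^{C-N_0}W/W(t_k))$, which gives \eqref{Phi}. To get \eqref{jump}, divide \eqref{alpha} by $E_k(t,s)$ and integrate over $[\tau_k,t_k]$. Here we use $\alpha(\tau_k)=\alpha(t_k)=0$ and $W(t)\lesssim W(s)|E_k(t,s)|$.\hfill$\square$

\medskip
We shall use two weights. The first is $\de^2$. The second, $W_k$, is defined by $W_k=\de^2$ on $(0,s]$ and
\[
\dot W_k/W_k=\max(2\omega,\Rea\La_k)\ \text{ on }[s,t_k/2],\qquad2\omega\ \text{ on }[t_k/2,t_k],\qquad\omega/2\ \text{ on }[t_k,T_0].
\]

\begin{Lemma}\label{weights}
For $k\in I_n$, both $\de^2$ and $W_k$ are admissible. Moreover:
\begin{enumerate}
\item[(a)] $W_k\ge\de^2$ on $(0,10s]$, $W_k\ge e^{2n}$ on $[10s,T_0]$, and $\de^{2.9}\lesssim e^{-0.8n}W_k$;
\item[(b)] $W_k(t)/W_k(t_k)\le\min\{(\de(t)/\de(t_k))^2,(\de(t)/\de(t_k))^{1/2}\}$, with an additional factor $\exp(-ck^{1/2}t_k)$ for $t\le t_k/4$.
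\end{enumerate}
\end{Lemma}
\begin{proof}
On $[\tau_k,10s]$ we have
\[
\Rea\La_k=\tfrac12n^5(1+O(n^{-1/2})),\qquad2\omega=\tfrac12n^5(t/s)^{-5/4}.
\]
So on this interval the integrands in \eqref{adm} vanish unless $|t-s|\lesssim sn^{-1/2}$, where they are $O(n^{9/2})$. Their integral is $O(1)$. On $[10s,t_k/2]$ we have $\xi>1.8$, so $\Rea\La_k\ge2\omega$. By \eqref{tk}, the interval $[t_k/2,t_k]$ contributes
\[
O\big(\omega(t_k)^2t_kk^{-1/2}\big)=O\big(k^{\frac3{4m}-\frac12}\big)=o(1).
\]
This proves admissibility.

For $x=t/s\in[1,10]$ we have $\log W_k\ge n(-2+\frac12(x-1)-o(1))$. The inequality of arithmetic and geometric means gives $2.9x^{-1/4}+\frac x2\ge3.36$. These two facts, and the monotonicity of $W_k$, give (a). Statement (b) follows from the definition, since $\Rea\La_k-2\omega\gtrsim k^{1/2}$ on $[t_k/4,t_k/2]$.
\end{proof}

\section{The Estimate of $c_k$}\label{s7}

We prove Proposition \ref{pbeat}. Let $k\in I_n$, $s=s_n$, $K=K_n$, $K'=K+k$ and $\Delta=K^{-1/4}s^{1/2}\asymp n^{-2m-2}$. Since $m\ge2$,
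\begin{equation}\label{scales}
k/K\to0,\qquad k^{1/2}\Delta\to0,\qquad|t_K-s|+|t_{K'}-s|\lesssim sk/K=o(\Delta).
\end{equation}
In particular $\de(t_K)\asymp\de(t_{K'})\asymp\de(s)$.

\emph{Step 1: reduction to the quasi-modes.} Estimate $\Phi_K$ and $\Phi_{K'}$ by \eqref{solve} and \eqref{Phi}, with the weights $W_K$ and $W_{K'}$. By Lemma \ref{weights}(b), the product of the two normalized weights is $O(\de^2/\de(s)^2)$. For $|t-s|\ge s/2$ it has an additional factor $e^{-cn}t^C$.

So we may restrict $F_k^{\mathrm b}$ to $|t-s|\le s/2$, where $\mathbf 1$ keeps the frequency $k$, and replace each $\Phi_j$ by $E_j(\cdot,t_j)\va_j$. The error in $Y_{\de^2}$ is $O(K^{C-N_0}\de(s)^{-2})$. Now \eqref{solve} and \eqref{jump} with $W=\de^2$ give
\begin{equation}\label{ck}
c_k=-\int_{|t-s|\le s/2}\frac{E_{K'}(t,t_{K'})\overline{E_K(t,t_K)}}{E_k(t,s)}\,c(t,k)\,\mathcal I(t)\,dt+O(K^Ck^{-N_0}).
\end{equation}
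Here $\mathcal I$ is the pairing with $(P,q)$ of the cross term of $Q$. To write it down, let $\va_{K'}=(r_1,g_1)$, $\overline{\va_K}=(r_2,g_2)$ and
\[
\mathfrak p=2r_1r_2,\qquad\mathfrak g=2g_1g_2,\qquad\mathfrak m=r_1(g_2'-\beta g_2)+r_2(g_1'-\beta g_1).
\]
The cross term is
\[
\big(-(\mathfrak p'+\beta\mathfrak p)',\ \ ik(B^2\mathfrak p-\mathfrak g)-2\mathfrak m'+A\mathfrak p\big).
\]
With $\mathfrak d=P'-U'q$ we have $-P''+\beta P'+Aq=-U'q'-\mathfrak d'+\beta\mathfrak d$. Integration by parts yields
\begin{equation}\label{I}
\mathcal I=\int q'(2\mathfrak m-U'\mathfrak p)+\int(\beta\mathfrak d-\mathfrak d')\mathfrak p+ik\int q(B^2\mathfrak p-\mathfrak g).
\end{equation}

\emph{Step 2: the integral in $z$.} The functions $\mathfrak p,\mathfrak g,\mathfrak m$ are concentrated on the scale $K^{-1/4}$, and $t^{2m}\asymp K^{-1}$. By \eqref{modes} and \eqref{defect}, the last two terms of \eqref{I} are
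\[
O(k^{3/2}K^{-5/4})=o(kK^{-3/4}).
\]

Let $\iota_j=(j^{1/2}s)^{-1/2}$. Since $a_j^2=ij\ga$, the derivative of $(i\mu_j/j)G_j$ is $\ga(\mu_j/a_j)zG_j$. Hence
\[
2\mathfrak m-U'\mathfrak p=2\ga z\,G_{K'}\overline{G_K}\Big(\frac{\mu_{K'}}{a_{K'}}+\frac{\overline{\mu_K}}{\overline{a_K}}-2\Big)+O(\iota_KK^{-1/4}),
\]
where the error is rapidly decreasing in $K^{1/4}z$. The first term is odd in $z$.

For the slow mode, $\mu_k=2a_k(1+o(1))$ because $k\ep^2\to0$. So \eqref{modes} gives
\[
q'(z)=q'(0)+\tfrac{ik}2(1+o(1))z+O(k^{5/4}z^2),\qquad q'(0)=O(\iota_kk^{3/4}).
\]
By parity, $q'(0)$ contributes
\[
O(\iota_k\iota_Kk^{3/4}K^{-1/2})=O(\iota_k^2\,kK^{-3/4})=o(kK^{-3/4}).
\]
The quadratic remainder contributes $O(k^{5/4}K^{-1})=o(kK^{-3/4})$. Therefore, uniformly for $|t-s|\le s/2$,
\[
\mathcal I=2ik\ga\Big(\Rea\frac{\mu_K}{a_K}-1\Big)\int z^2|G_K|^2dz+o(kK^{-3/4}).
\]
By \eqref{mu},
\[
\Rea\frac{\mu_K}{a_K}=\frac12\Big(\xi+\frac4\xi\Big)\ge2 .
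\]
So $|\mathcal I|\asymp kK^{-3/4}$, and the argument of $c(t,k)\mathcal I(t)$ is constant up to $o(1)$.

\emph{Step 3: the integral in $t$.} The terms with $U_c$ cancel, and $\La_{K'}-\La_K=O(kK^{-1/2})$. Thus
\[
\lambda_{K'}+\overline{\lambda_K}-\lambda_k=2\Rea\La_K+O(k^{1/2}).
\]
Put $t=t_K+\Delta x$. By \eqref{tk} and \eqref{scales}, the quotient in \eqref{ck} equals
\[
C_k\exp\big(-f(x)+o(1)|x|\big),\qquad|C_k|\to1,
\]
where $C_k$ is a constant and $f$ is real with $f(x)\asymp x^2$. So there is no cancellation in the integral, and its modulus is comparable to $k^{5/4}K^{-3/4}\Delta$. Since $K\lesssim k^m$, the error in \eqref{ck} is smaller than this if $N_0$ is large in terms of $m$.\hfill$\square$

\section{The Construction of $w^{\mathrm a}$}\label{s8}

We prove Proposition \ref{papp}. Let $k_0=\min I_{n_0}$. For $k\le-k_0$, define $\mathcal S_k$ by conjugation. For $|k|<k_0$, let $\mathcal S_kF$ be the solution of $L_kw=F$ on $(0,T']$ that vanishes to infinite order at $t=0$, extended by zero for $t>T'$. The proof of Lemma \ref{key}(i) gives
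\[
\|\mathcal S_kF\|_{X_{\de^2}}\lesssim k_0^C\|F\|_{Y_{\de^2}}\qquad(|k|<k_0).
\]
Let $\mathcal S$ act as $\mathcal S_k$ on each frequency. On the region kept by $\mathbf 1$, both $|k|$ and $k_0$ are at most $t^{-M}$. Hence
\begin{equation}\label{Sbound}
\|\mathcal S\mathbf 1F\|_{X^{1.9}}\lesssim\|t^{-C}\mathbf 1F\|_{Y^2}.
\end{equation}

The weight $e^{|k|^\theta}$ is submultiplicative, and $H^1(\R_+)$ is an algebra. Each term of $N$ contains at most two $\si$-derivatives or one $x$-derivative, and the latter costs at most $t^{-M}$ after applying $\mathbf 1$. So the bilinear form of $t^{-C}\mathbf 1Q$ maps $X^{\kappa_1}\times X^{\kappa_2}$ into $Y^\kappa$ whenever $\kappa<\kappa_1+\kappa_2$, with a norm that tends to zero as $T\to0$. The higher terms of $N$ are convergent power series in $r$, and they obey the corresponding multilinear bounds.

For a sequence $d=(d_k)_{k\ge k_0}$ with $|d_k|\le1$, put
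\[
w^0(d)=\sum_{n\ge n_0}\varsigma e^{-1.2n}\Big(\Phi_{K_n}e^{iK_nx}+\sum_{k\in I_n}d_k\Phi_{K_n+k}e^{i(K_n+k)x}\Big)+\text{c.c.}
\]
By \eqref{Kn}, the frequencies in this sum are distinct. Denote the coefficient of $\Phi_je^{ijx}$ by $\alpha_j$, with $\alpha_j=0$ for all other $j$. If $j$ occurs in the $n$-th term, Lemma \ref{weights}(b) gives
\[
e^{-1.2n}W_j(t)/W_j(t_j)\lesssim e^{-0.1n}\de(t)^{1.1}.
\]
Also $j^\theta\lesssim n^{1/2}$. So the $n$-th term has norm $O(e^{-0.09n})$ in $X^{1.05}$, and $\|w^0\|_{X^{1.05}}\le1$ for large $n_0$.

We look for $w=w^0(d)+w^1$, with $w^1$ real and $\|w^1\|_{X^{1.9}}\le1$, such that
\begin{equation}\label{fix}
w^1=\mathcal S\mathbf 1N(w),\qquad\alpha_kJ_k^0+J_k\big((\mathbf 1N(w))_k\big)=0\quad(k\ge k_0).
\end{equation}
The second equation says that $w_k$ has no jump. So \eqref{fix} implies $Lw=\mathbf 1N(w)$ on $(0,T']$. For $k\in I_n$, write
\[
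(\mathbf 1N(w))_k=\varsigma^2e^{-2.4n}d_kF_k^{\mathrm b}+F_k^{\mathrm r}.
\]
The second equation then becomes
\begin{equation}\label{fixd}
d_k=-\frac{e^{2.4n}}{\varsigma^2c_k}\big(\alpha_kJ_k^0+J_k(F_k^{\mathrm r})\big).
\end{equation}

We claim that
\begin{equation}\label{Fr}
\|F_k^{\mathrm r}\|_{Y_{W_k}}\lesssim e^{-0.8n}.
\end{equation}
The difference $\mathbf 1(N(w)-Q(w^0))$ is bounded in $Y^{2.9}$, so Lemma \ref{weights}(a) applies to it. By the same lemma, the remaining terms need only be considered for $t\le10s_n$, where $W_k\ge\de^2$. They come from pairs of frequencies of $w^0$ with sum $k$, other than $(K_n+k,-K_n)$. There are two kinds.

First, the pair may be $(K_{n_1}+k_1,\,-K_{n_1}-k_2)$ with $k_1,k_2\in I_{n_1}$. Then $n^{10}\lesssim k_1-k_2\lesssim n_1^9$, so $n_1\ge10n$. These terms have total norm $O(e^{-n})$ in $Y^2$.

Second, the two frequencies may have the same sign, or come from different terms of the sum over $n$. Let $j$ be the larger modulus, and let it come from the term $n_1$. By \eqref{Kn}, $k\gtrsim n_1^{15}$, so $n_1\lesssim n^{2/3}$. Thus $t_j\gtrsim n^{-8/3}\gg s_n$, and also $j\ge k/2$. For $t\le10s_n$, Lemma \ref{weights}(b) supplies the factor
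\[
\exp(-cj^{1/2}t_j)\le\exp(-cn^{7/3}).
\]
This proves \eqref{Fr}.

By \eqref{solve} with $W=W_k$, we obtain $|J_k(F_k^{\mathrm r})|\lesssim n^Ce^{-2.8n}$. Likewise,
\[
|J_k^0|\lesssim k^CW_k(s_n)/W_k(t_k)\lesssim\exp(-cn^{5/2}).
\]
By Proposition \ref{pbeat}, the right side of \eqref{fixd} is $O(e^{-0.3n})$. By \eqref{Sbound}, $\mathcal S\mathbf 1N(w)$ is $o(1)$ in $X^{1.9}$ as $n_0\to\infty$. All these bounds are multilinear, so they also bound the Lipschitz constants with respect to $(d,w^1)$.

Hence the first equation of \eqref{fix}, together with \eqref{fixd}, defines a contraction of the product of the unit balls of $\ell^\infty$ and $X^{1.9}$. Its fixed point gives $w^{\mathrm a}$. Finally, \eqref{ampl} follows from $\langle\Phi_j,\va_j^*\rangle(t_j)=1$ and the bound on $w^1$.\hfill$\square$

\section{The Gevrey Estimates of the Correction}\label{s9}

We prove Proposition \ref{pcorr}, using the symmetric form \eqref{sym}. Let $[D_x]=(1-\px^2)^{1/2}$ and
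\[
\mathcal W_j=[D_x]^j\exp\big((\tfrac14-t)[D_x]^\theta\big),\qquad|f|_j=\|\mathcal W_jf\|_{L^2_xL^2}.
\]
We write $\mathsf H^j$ for the space of functions of $x$ with norm $\|\mathcal W_jf\|_{L^2_x}$. For $j=2,3$, the subadditivity of $[\xi]^\theta$ gives
\begin{equation}\label{prod}
\|fg\|_{\mathsf H^j}\lesssim\|f\|_{\mathsf H^j}\|g\|_{\mathsf H^2}+\|f\|_{\mathsf H^2}\|g\|_{\mathsf H^j}.
\end{equation}
We also have
\begin{equation}\label{comm}
\big|([\mathcal W_3,f]\px g,\mathcal W_3g)_{L^2_x}\big|\lesssim\|f\|_{\mathsf H^2}\|g\|^2_{\mathsf H^{3+\theta/2}}+\|f\|_{\mathsf H^3}\|g\|_{\mathsf H^2}\|g\|_{\mathsf H^3}.
\end{equation}
Indeed, when the frequency of $f$ is at most half that of $g$, apply the mean value theorem to the symbol of $\mathcal W_3$. Otherwise estimate the two terms of the commutator separately.

Let $V^{\mathrm a}$ and $H_{\mathrm a}$ correspond to $w^{\mathrm a}$. Then $V^{\mathrm a}$ solves \eqref{sym} up to a residual $\mathcal F$. This residual is $(1-\mathbf 1)N(w^{\mathrm a})$ multiplied by analytic functions of $w^{\mathrm a}$ and by $1$ or $1/B$. For $|k|>t^{-M}$ we have $|k|^\theta>t^{-2m-1}$, and $w^{\mathrm a}$ carries the weight $e^{|k|^\theta}$. Hence, for any given $\epsilon>0$ and for $n_0$ large,
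\[
\int_0^{T'}e^{2t^{-2m}}|\mathcal F|_3^2\,dt\le1,\qquad\sup_t\big(|V^{\mathrm a}|_4+|(V^{\mathrm a})'|_4\big)+\big\||(V^{\mathrm a})''|_4\big\|_{L^2_t}\le\epsilon .
\]
The function $V=V^{\mathrm a}+Z$ solves \eqref{sym} if
\begin{equation}\label{Z}
Z_t+\mathbb A(V)Z_x-Z''=(H^2-1)Z''+(H^2-H_{\mathrm a}^2)(V^{\mathrm a})''+\mathcal G-\mathcal F .
\end{equation}
Here $\mathcal G$ contains $(\mathbb A(V^{\mathrm a})-\mathbb A(V))V^{\mathrm a}_x$ and the differences of the terms of \eqref{sym} that involve $\beta$ and $A$. Its coefficients are $O(t^{-m})$. Set
\[
\E=|Z|_3^2+|Z'|_2^2,\qquad\D=|Z|_{3+\theta/2}^2+|Z'|_3^2+|Z''|_2^2,
\]
and suppose that $\E\le\epsilon^2$. The Sobolev inequality in $\si$ gives
\[
\|Z\|_{L^\infty_\si\mathsf H^2}\lesssim\E^{1/2},\qquad\|Z\|_{L^\infty_\si\mathsf H^3}\lesssim\D^{1/2}.
\]
Therefore \eqref{prod} yields
\begin{gather*}
|\mathcal G|_2\lesssim t^{-m}\E^{1/2},\qquad|\mathcal G|_3\lesssim t^{-m}\D^{1/2},\qquad|\mathbb A(V)Z_x|_2\lesssim\E^{1/2},\\
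|(H^2-H_{\mathrm a}^2)(V^{\mathrm a})''|_2\lesssim|(V^{\mathrm a})''|_3\E^{1/2},\qquad|(H^2-H_{\mathrm a}^2)(V^{\mathrm a})''|_3\lesssim|(V^{\mathrm a})''|_3\D^{1/2},\\
|(H^2-1)Z''|_2+|(H^2-1)Z'|_3+\|\varpi(H^2)'Z'\|_{L^1_\si\mathsf H^3}\lesssim\epsilon\D^{1/2}.
\end{gather*}

Apply $\mathcal W_3$ to \eqref{Z} and pair with $\mathcal W_3Z$, writing
\[
(H^2-1)Z''=((H^2-1)Z')'-(H^2)'Z'.
\]
The shrinking radius produces the term $|Z|^2_{3+\theta/2}$. The part of $\mathbb A$ that is independent of $x$ contributes nothing. By symmetry and \eqref{comm}, the rest of $\mathbb A$ contributes $O(\epsilon\D)$. Next apply $\mathcal W_2$ and pair with $-\varpi^{-2}(\varpi^2\mathcal W_2Z')'$. In both steps the wall terms vanish, because $Z_1'=Z_2=0$ there. Adding the two estimates, we get for small $\epsilon$
\[
\dot\E+\tfrac12\D\le C\big(t^{-2m}+|(V^{\mathrm a})''|_3^2\big)\E+C|\mathcal F|_3^2 .
\]
The logarithmic derivative of $e^{-2t^{-2m}}$ dominates $Ct^{-2m}$. Hence, if $Z$ vanishes at some time $t_1>0$, then for $t_1\le t\le T'$,
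\begin{equation}\label{Zest}
e^{2t^{-2m}}\E(t)+\int_{t_1}^te^{2t'^{-2m}}\D\,dt'\lesssim1 .
\end{equation}
For small $T'$ this improves the assumption $\E\le\epsilon^2$.

To construct $Z$, project \eqref{Z} on the frequencies $|k|\le j$ and take zero data at $t_1=1/j$. This is a finite parabolic system in $\si$ with a small quasilinear term. It is locally solvable by contraction in $L^\infty H^1\cap L^2H^2$. The projection does not affect the estimates above, so the solution reaches $T'$ and satisfies \eqref{Zest}. The time derivatives are bounded in $L^2$. By local compactness, a subsequence converges as $j\to\infty$ to a solution of \eqref{Z} on $(0,T']$ that satisfies \eqref{Zest}.

It remains to prove smoothness. Every $x$-derivative of $V$ is $O(\de^{1.04})$ in $L^\infty_tH^1\cap L^2_tH^2$, and its time derivative obeys the same bound in $L^2$, up to a power of $1/t$. In particular it is H\"older continuous in $(t,\si)$. For fixed $x$, equation \eqref{sym} and its $x$-derivatives are one dimensional parabolic systems with diagonal principal part $H^2\partial_\si^2$. Each component satisfies a Neumann or a Dirichlet condition.

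Apply the Schauder estimates \cite[Ch.~IV]{LSU} on parabolic cylinders of duration comparable to $t$, by induction on the number of derivatives. Each step costs a power of $1/t$. The estimates are local in $\si$ and linear in the size of $V$, so they preserve the weight $\varpi$. We conclude that $V$ is smooth for $t>0$, with $|\partial^\alpha V|\le C_\alpha\de^{1.01}e^{-\si}$. The corresponding $w$ has the stated properties.\hfill$\square$

\end{document}
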